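\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gr}{Gr}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Haus}{\mathcal H}

\title[The $L_p$ Minkowski Problem for Negative $p$]
{The $L_p$ Minkowski Problem for Negative $p$:
Discrete and Non-discrete Measures}
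\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a topological existence criterion for the $L_p$ Minkowski
problem with $p<0$ that applies to measures with infinite support and
strictly improves Shan's homological criterion for finite support.
When the origin is allowed on the boundary, discrete data need no
topological hypothesis: every discrete measure is the $L_p$ surface
area measure of a polytope, except possibly when its support is both
antipodal and contained in a great subsphere. For $p<-n$, we solve the
problem for every finite measure that dominates a density $f$ with
$f^{n/(n+p)}$ integrable, and we show that this exponent is sharp.
\end{abstract}
\maketitle

\section{Introduction}

Minkowski problems ask which measures on the unit sphere arise from
convex bodies. If a convex body $K\subset\R^n$ contains the origin and
has support function $h_K$ and surface area measure $S_K$, then its
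$L_p$ surface area measure, for $p<1$, is given by
\[
 dS_p(K,\cdot)=h_K^{1-p}\,dS_K .
\]
The $L_p$ Minkowski problem, which goes back to Lutwak \cite{Lutwak},
is to solve
\begin{equation}\label{eq:problem}
 S_p(K,\cdot)=\mu
\end{equation}
for a given finite Borel measure $\mu$ on $S^{n-1}$. The existence
theory for $p>1$ is in \cite{ChouWang,HLYZ}, for $0<p<1$ in
\cite{BBCY,BoroczkyTrinh,ChenLiZhu}, and for $p=0$ and even data in
\cite{BLYZ}. The general existence theorems of
\cite{BBCY,BoroczkyTrinh,ChenLiZhu,ChouWang} allow the origin to lie
on $\partial K$. We consider both this formulation and the stricter
one in which the origin is an interior point.

Much less is known for $p<0$. For $-n<p<0$, Bianchi, B\"or\"oczky,
Colesanti, and Yang \cite{BBCY}, extending work of Chou and Wang
\cite{ChouWang}, solved the problem for densities in $L^{n/(n+p)}$.
In the centro-affine case $p=-n$ there are obstructions of
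Kazdan--Warner type \cite{ChouWang}. For $p<-n$, Guang, Li, and Wang
\cite{GuangLiWang} used a curvature flow and the homology of a space of
ellipsoids to treat densities bounded between two positive constants.
For nonexistence results, see \cite{DuLiuLu,Saroglou}.

For discrete measures, the known results depend on the position of the
support $U$. Write $\pos$ for the positive hull. Following \cite{BHZ},
a nonzero proper subspace $L$ is \emph{essential} for a finite set $U$
if $\pos(U\cap L)=L$. Suppose that $\pos U=\R^n$. Zhu
\cite{ZhuCentroAffine,ZhuNegative} found solutions for all $p<0$ and
all positive masses when $U$ has no essential subspace. Shan
\cite[Theorem~1.1]{Shan} recently reached the same conclusion whenever
the complex
\[
 \Dcal_+(U)=\{J\subset U:\pos(U\setminus J)=\R^n\}
\]
has nonzero reduced homology over $\Z_2$. He deduced existence for all
spanning antipodal supports, that is, those with $U=-U$. These
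solutions contain the origin in their interiors. Shan also gave a
positively spanning planar measure that has no such solution for
$p=-2$. A topological approach to the discrete dual Minkowski problem
appears in \cite{Monahan}.

This paper extends Shan's theorem in two directions. We weaken its
topological hypothesis and allow infinite supports, keeping the origin
in the interior. We also show that, for discrete measures, the
topological hypothesis can be dropped once the origin may lie on the
boundary.

Let $\Omega\subset S^{n-1}$ be closed and not contained in a closed
hemisphere. Denote by $X(\Omega)$ the set of Borel probability measures
$\nu$ on $\Omega$ with $\int u\,d\nu(u)=0$, equipped with the weak
topology, and put
\[
 Z(\Omega)=\{\nu\in X(\Omega):
 \nu\text{ is concentrated on a great subsphere}\}.
\]
Our topological hypothesis is the following.
\begin{enumerate}[label=\textup{(T)},leftmargin=3em]
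\item Either $Z(\Omega)$ is empty, or its inclusion into some
neighborhood of $Z(\Omega)$ in $X(\Omega)$ is not null-homotopic.
\end{enumerate}
Write $B_r(u)=\{v\in S^{n-1}:|v-u|\le r\}$.

\begin{theorem}\label{thm:main}
Let $p<0$, and let $\mu$ be a finite Borel measure on $S^{n-1}$ whose
support $\Omega$ is not contained in a closed hemisphere. If $\Omega$
satisfies \textup{(T)} and
\begin{equation}\label{eq:growth}
 \lim_{r\to0+}r^{p/n}\inf_{u\in\Omega}\mu(B_r(u))=\infty,
\end{equation}
then \eqref{eq:problem} has a solution with the origin in its interior.
\end{theorem}

Every discrete measure satisfies \eqref{eq:growth}, and for finite sets
(T) has a combinatorial form. Let $\Lcal(U)$ be the simplicial complex
whose faces are the chains of essential subspaces of $U$. The empty
space is regarded as noncontractible.

\begin{theorem}\label{thm:interior}
Let $p<0$, and let $U\subset S^{n-1}$ be finite with $\pos U=\R^n$.
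If $\Lcal(U)$ is not contractible, then every finite measure with
support $U$ is the $L_p$ surface area measure of a polytope with the
origin in its interior. For $n=2$, the converse also holds.
\end{theorem}

Shan's condition is equivalent to
$\widetilde H_*(\Lcal(U);\Z_2)\ne0$ (Lemma~\ref{lem:finite}), and it
is strictly more restrictive than noncontractibility
(Proposition~\ref{prop:realization}). In the plane,
Theorem~\ref{thm:interior} says that all masses can be prescribed
precisely when the number of antipodal pairs in $U$ is different from
one.

The next theorem requires neither a topological condition nor positive
spanning.

\begin{theorem}\label{thm:all-discrete}
Let $p<0$, and let $\mu$ be a nonzero finite measure on $S^{n-1}$ with
finite support $U$. Suppose that $\spanop U=\R^n$ or that $U\neq-U$.
Then there is an $n$-dimensional polytope $P$ containing the origin
such that $S_p(P,\cdot)=\mu$. If $\spanop U=\R^n$, the facet normals of
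$P$ can be taken in $U\cup(-U)$.
\end{theorem}

In particular, the measure in Shan's counterexample does come from a
polygon, with the origin on its boundary. Solutions of this kind are
unavoidable in every dimension and for every $p<0$
(Remark~\ref{rem:product}). For $n=2$, the hypothesis of
Theorem~\ref{thm:all-discrete} is also necessary
(Remark~\ref{rem:pair}).

We next verify the topological hypothesis for two classes of
non-discrete data. The first class includes the natural measures on
self-similar Cantor sets of small dimension. Its case $d=0$ contains
Theorem~1.2 and Corollary~1.3 of \cite{Shan}.

\begin{theorem}\label{thm:thin}
Let $p<0$ and $0\le d<\min\{-p/n,\,1/(n-1)\}$. Let $\mu$ be a finite
Borel measure on $S^{n-1}$, not concentrated on a great subsphere, such
that for some $c>0$,
\begin{equation}\label{eq:thin}
 \mu(B_r(u))\ge cr^d\qquad(u\in\supp\mu,\ 0<r\le1).
\end{equation}
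Then \eqref{eq:problem} has a solution containing the origin. The
solution can be chosen with the origin in its interior if $\supp\mu$
is antipodal, and origin-symmetric if $\mu$ is even.
\end{theorem}

Let $\sigma$ denote spherical Lebesgue measure.

\begin{theorem}\label{thm:super}
Let $p<-n$, and let $\mu$ be a finite Borel measure on $S^{n-1}$ with
$\mu\ge f\sigma$, where $f>0$ almost everywhere and
\begin{equation}\label{eq:integrable}
 \int_{S^{n-1}}f^{\frac n{n+p}}\,d\sigma<\infty .
\end{equation}
Then \eqref{eq:problem} has a solution that contains the origin in its
interior and is invariant under every orthogonal map preserving $\mu$.
\end{theorem}

In contrast to \cite[Corollary~1.2]{GuangLiWang}, the density may be
unbounded or have zeros, and the singular part of $\mu$ is arbitrary.
The exponent in \eqref{eq:integrable} cannot be replaced by any larger
negative number (Proposition~\ref{prop:sharp}).

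As in \cite{GuangLiWang,Shan}, a solution is forced by the topology of
a set of degenerate shapes. We use Minkowski's theorem to identify the
bodies with normals in $\Omega$, up to homothety, with
$X(\Omega)\setminus Z(\Omega)$. On this space we consider the usual
functional, optimized over the position of the origin as in
\cite{ChouWang,ZhuNegative}. It is a quotient of two concave functions,
and this permits a deformation argument without differentiability, even
when the optimal origin is a boundary point. As a result, $\Omega$ may
be chosen larger than $\supp\mu$. Theorem~\ref{thm:all-discrete} is
proved by adding directions of mass zero so that (T) holds.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $n\ge2$ and $p<0$. Convex bodies have nonempty interior,
$V$ is volume, $B$ is the unit ball, and $w_K(u)=h_K(u)+h_K(-u)$ is the
width of $K$. The function $w_K$ extends to a norm on $\R^n$ with
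Lipschitz constant $\diam K$. For $c>0$ we have
$S_p(cK,\cdot)=c^{n-p}S_p(K,\cdot)$. Our reference for convex geometry
is \cite{Schneider}. Minkowski's inequality states that
\begin{equation}\label{eq:Minkowski}
 \int h_M\,dS_K\ge nV(K)^{\frac{n-1}n}V(M)^{\frac1n},
\end{equation}
with equality when $M=K$.

The letter $\Omega$ always denotes a closed subset of $S^{n-1}$ that is
not contained in a closed hemisphere, and $\Kcal(\Omega)$ is the class
of convex bodies with $\supp S_K\subset\Omega$. Put
$\ell_x(u)=\langle x,u\rangle$ and
\[
 \Ccal=\{f\in C(\Omega):f-\ell_x>0\text{ for some }x\in\R^n\}.
\]
This is an open convex cone in $C(\Omega)$. The Wulff shape of
$f\in\Ccal$ is
\[
 [f]=\{x\in\R^n:\ell_x\le f\text{ on }\Omega\}.
\]
Clearly $[f+\ell_x]=[f]+x$, and $h_{[f]}\le f$ on $\Omega$. By
Aleksandrov's lemmas \cite[Section~7.5]{Schneider}, the body $[f]$
belongs to $\Kcal(\Omega)$, depends continuously on $f$, and satisfies
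\begin{equation}\label{eq:variation}
 \frac d{dt}\Big|_{t=0}V([f+tg])=\int_\Omega g\,dS_{[f]},
 \qquad g\in C(\Omega).
\end{equation}
Since $[f]+[g]\subset[f+g]$, the Brunn--Minkowski inequality shows that
$V([f])^{1/n}$ is concave on $\Ccal$. Moreover,
\begin{equation}\label{eq:own-Wulff}
 [h_K]=K\qquad\text{for }K\in\Kcal(\Omega).
\end{equation}
Indeed, $M=[h_K]$ contains $K$ and $h_M=h_K$ on $\Omega$, so
\eqref{eq:Minkowski} gives $V(M)\le V(K)$. In particular,
$\Kcal(\Omega)$ consists of polytopes when $\Omega$ is finite.

\begin{lemma}\label{lem:boundary}
Suppose that $K\in\Kcal(\Omega)$ has the origin on its boundary and
that $S_p(K,\cdot)=\mu$. Then there are $u\in\Omega$ and $C>0$ such
that $\mu(B_r(u))\le Cr^{1-p}$ for all $r>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:own-Wulff}, $h_K(u)=0$ for some $u\in\Omega$. Then
$h_K\le r\diam K$ on $B_r(u)$, and $S_K$ is a finite measure.
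\end{proof}

The set $X(\Omega)$ is convex, compact, and metrizable. For
$\nu\in X(\Omega)$, the range of the matrix
\[
 \Sigma(\nu)=\int u\otimes u\,d\nu(u)
\]
is $L(\nu)=\spanop(\supp\nu)$. Hence $Z(\Omega)=\{\det\Sigma=0\}$ is
compact.

Let $G\subset O(n)$ be a closed subgroup preserving $\Omega$. A
superscript $G$ denotes the set of $G$-invariant elements. Condition
(T$_G$) is (T) with $X(\Omega)^G$ and $Z(\Omega)^G$ in place of
$X(\Omega)$ and $Z(\Omega)$. The group is needed only for the
assertions about symmetry. We regard the empty set as the sphere of
dimension $-1$.

\begin{lemma}\label{lem:sphere}
Let $S$ be a topological sphere of dimension at least $-1$. If there
are continuous maps $\iota:S\to Z(\Omega)^G$ and $\rho:Z(\Omega)^G\to S$
with $\rho\circ\iota=\mathrm{id}$, then \textup{(T$_G$)} holds.
\end{lemma}

\begin{proof}
If $S$ is empty, so is $Z(\Omega)^G$. Otherwise, Tietze's theorem and
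radial projection extend $\rho$ to a neighborhood $\Ucal$ of
$Z(\Omega)^G$. If the inclusion into $\Ucal$ were null-homotopic, the
identity of $S$ would be null-homotopic as well.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $U\subset S^{n-1}$ have $N$ points and satisfy $\pos U=\R^n$. Then
$Z(U)$ is homotopy equivalent to $\Lcal(U)$, and \textup{(T)} holds if
and only if $\Lcal(U)$ is not contractible. Furthermore,
\begin{equation}\label{eq:duality}
 \widetilde H_k(\Dcal_+(U);\Z_2)\cong
 \widetilde H_{N-n-3-k}(\Lcal(U);\Z_2)
 \qquad\text{for all }k.
\end{equation}
\end{lemma}

\begin{proof}
Call a nonempty set $I\subset U$ balanced if it is the support of a
member of $X(U)$; equivalently, $\pos I=\spanop I$. As usual in Gale
duality, $X(U)$ is a polytope of dimension $N-n-1$ whose nonempty faces
are the sets $\{\nu:\supp\nu\subset I\}$ with $I$ balanced. The faces
with $\spanop I\ne\R^n$ form a subcomplex of $\partial X(U)$ with union
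$Z(U)$. On the poset of these sets $I$, the map
$I\mapsto U\cap\spanop I$ is a closure operator, and its image is
isomorphic to the poset of essential subspaces. A finite poset is
homotopy equivalent to the image of any closure operator
\cite[Corollary~10.12]{Bjorner}, so $Z(U)\simeq\Lcal(U)$. Being a
subcomplex, $Z(U)$ is a retract of a neighborhood. This gives the
assertion about (T).

The remaining proper faces of $X(U)$ correspond, through
$J=U\setminus I$, to the nonempty faces of $\Dcal_+(U)$. Thus the
barycentric subdivisions of $Z(U)$ and $\Dcal_+(U)$ are induced
subcomplexes, on complementary vertex sets, of the barycentric
subdivision of $\partial X(U)\cong S^{N-n-2}$. Consequently
$\partial X(U)\setminus Z(U)\simeq\Dcal_+(U)$, and \eqref{eq:duality}
follows from Alexander duality.
\end{proof}

\section{The space of bodies with prescribed normal directions}
\label{sec:space}

\subsection{Normalized surface area measures}

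Let $Y(\Omega)$ be the set of bodies in $\Kcal(\Omega)$ with volume one
and centroid at the origin, equipped with the Hausdorff metric. By
Blaschke's selection theorem and the weak continuity of $S_K$, its
closed subsets of bounded diameter are compact. Put
$\nu_K=S_K/S_K(S^{n-1})$.

\begin{lemma}\label{lem:width}
There is a constant $C_n$ such that every $K\in Y(\Omega)$ has a
direction $u\in\Omega$ with $w_K(u)^{n-1}\diam K\le C_n$. In
particular, $S_K(S^{n-1})\to\infty$ as $\diam K\to\infty$.
\end{lemma}

\begin{proof}
Let $u$ minimize $h_K$ on $\Omega$. By \eqref{eq:own-Wulff}, $K$
contains $h_K(u)B$. It also contains a point $y$ with
$|y|\ge\frac12\diam K$, and hence the cone with apex $y$ and base
$h_K(u)B\cap y^\perp$. This cone has volume at most one. Since the
centroid is at the origin, $w_K(u)\le(n+1)h_K(u)$, which proves the
first assertion. The second follows from
$1=V(K)\le w_K(u)S_K(S^{n-1})$.
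\end{proof}

\begin{lemma}\label{lem:homeo}
The map $K\mapsto\nu_K$ is a homeomorphism from $Y(\Omega)$ onto
$X(\Omega)\setminus Z(\Omega)$ that commutes with the orthogonal maps
preserving $\Omega$. If $\diam K_j\to\infty$, then every limit point of
$\nu_{K_j}$ lies in $Z(\Omega)$.
\end{lemma}

\begin{proof}
The map is continuous and equivariant. It is bijective by Minkowski's
existence and uniqueness theorems
\cite[Theorems~8.2.2 and~8.1.1]{Schneider}. Let $e_j$ be the direction
of a longest segment in $K_j$. Comparing $h_{K_j}$ with the support
function of this segment gives
\[
 \frac{\diam K_j}2\int|\langle u,e_j\rangle|\,dS_{K_j}(u)
 \le\int h_{K_j}\,dS_{K_j}=n .
\]
If $\diam K_j\to\infty$, this and Lemma~\ref{lem:width} show that
$\int|\langle u,e_j\rangle|\,d\nu_{K_j}\to0$. The last assertion
follows. Finally, if $\nu_{K_j}\to\nu_K$ with $K\in Y(\Omega)$, then
the diameters of the $K_j$ are therefore bounded. By injectivity, every
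convergent subsequence of $K_j$ has limit $K$. Hence the inverse map is
continuous.
\end{proof}

\subsection{Coercive measures}

We call a nonzero finite Borel measure $\mu$ \emph{coercive on}
$\Omega$ if $\supp\mu\subset\Omega$ and
\[
 \int w_{K_j}^p\,d\mu\to\infty
 \qquad\text{whenever }K_j\in Y(\Omega)\text{ and }\diam K_j\to\infty .
\]
A statement related to (iii) below, for even densities with stronger
integrability, is due to Milman \cite[Theorem~1.9]{Milman}.

\begin{lemma}\label{lem:coercive}
A nonzero finite Borel measure $\mu$ supported in $\Omega$ is coercive
on $\Omega$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $r^{p/n}\inf_{u\in\Omega}\mu(B_r(u)\cup B_r(-u))\to\infty$ as
$r\to0+$;
\item $\Omega$ is finite, and every essential subspace for $\Omega$
meets $\supp\mu$;
\item $\Omega=S^{n-1}$, and the hypotheses of Theorem~\ref{thm:super}
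hold.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $K\in Y(\Omega)$, take $u$ from Lemma~\ref{lem:width} and put
$r=w_K(u)/\diam K$. Then $w_K(u)^n\le C_nr$, and $w_K\le2w_K(u)$ on
$B_r(u)\cup B_r(-u)$. Hence
\[
 \int w_K^p\,d\mu\ge2^p(C_nr)^{p/n}\mu(B_r(u)\cup B_r(-u)).
\]
It remains to note that $r\to0$ as $\diam K\to\infty$.

(ii) Let $\diam K_j\to\infty$. It suffices to consider subsequences
along which $\nu_{K_j}$ converges, say to $\nu$. By
Lemma~\ref{lem:homeo}, $\nu\in Z(\Omega)$, so $L(\nu)$ is essential and
contains an atom $v$ of $\mu$. For $u\in\supp\nu$,
Lemma~\ref{lem:width} gives $S_{K_j}(\{u\})\to\infty$. The polytope
$K_j$ contains a cone of height $w_{K_j}(u)$ over its facet with normal
$u$, so $w_{K_j}(u)S_{K_j}(\{u\})\le n$. Thus $w_{K_j}\to0$ on
$\supp\nu$. Since each $w_{K_j}$ is a norm, $w_{K_j}(v)\to0$, and
$w_{K_j}(v)^p\mu(\{v\})\to\infty$.

(iii) For a Borel set $A\subset S^{n-1}$ and a positive continuous
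function $w$, H\"older's inequality gives
\begin{equation}\label{eq:Holder}
 \int_Aw^{-n}\,d\sigma\le
 \Bigl(\int_Aw^p\,d\mu\Bigr)^{-\frac np}
 \Bigl(\int_Af^{\frac n{n+p}}\,d\sigma\Bigr)^{\frac{n+p}p}.
\end{equation}
Both outer exponents are positive. By John's theorem, each
$K\in Y(\Omega)$ lies in a translate of a centered ellipsoid $E$ with
$V(E)\le n^n$. Therefore
\[
 \int w_K^{-n}\,d\sigma\ge2^{-n}\int h_E^{-n}\,d\sigma
 =\frac{nV(B)^2}{2^nV(E)}\ge2c,
\]
where $c>0$ depends only on $n$. Fix $R$ with
$R^{-n}\sigma(S^{n-1})\le c$, and let $A=\{w_K\le R\}$. Then
$\int_Aw_K^{-n}\,d\sigma\ge c$. If $e$ is the direction of a longest
segment in $K$, then $|\langle u,e\rangle|\le R/\diam K$ on $A$. Thus
$\sigma(A)\to0$ as $\diam K\to\infty$. By \eqref{eq:integrable}, the
last factor in \eqref{eq:Holder} tends to zero. Taking $w=w_K$, we
conclude that the other factor tends to infinity.
\end{proof}

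\subsection{The functional}

Let $\mu$ be coercive on $\Omega$, and let $G\subset O(n)$ be a closed
subgroup preserving $\Omega$ and $\mu$. We abbreviate $X(\Omega)$,
$Y(\Omega)$, $Z(\Omega)$ to $X$, $Y$, $Z$. For $0\le f\in C(\Omega)$,
put
\[
 \|f\|_p=\Bigl(\int f^p\,d\mu\Bigr)^{1/p}
 =\inf_{\varepsilon>0}\|f+\varepsilon\|_p,
\]
with $0^p=\infty$ and $\infty^{1/p}=0$. This function is upper
semicontinuous, nondecreasing, and homogeneous of degree one. It is
concave by the reverse Minkowski inequality. For $f\in\Ccal$, define
\[
 \Phi(f)=\max_{x\in[f]}\|f-\ell_x\|_p,
 \qquad
 F(f)=\frac{\Phi(f)}{V([f])^{1/n}} .
\]
The function $\Phi$ is finite, positive, nondecreasing, homogeneous of
degree one, and unchanged by adding a linear function to $f$. It is
concave because $[f]+[g]\subset[f+g]$. A finite concave function that
is bounded below on an open convex subset of a Banach space is
continuous. Hence $\Phi$ and $F$ are continuous.

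For $K\in Y$ write $F(K)=F(h_K)=\Phi(h_K)$. For $f\in\Ccal$, let
$\pi(f)\in Y$ be obtained from $[f]$ by a translation and a positive
dilation. The map $\pi$ is continuous. From \eqref{eq:own-Wulff} and
$h_{[f]}\le f$ we obtain
\begin{equation}\label{eq:projection}
 \pi(h_K)=K\quad(K\in Y),\qquad F(\pi(f))\le F(f)\quad(f\in\Ccal).
\end{equation}

\begin{lemma}\label{lem:compact}
For every $a>0$, the set $Q_a=\{K\in Y^G:F(K)\ge a\}$ is compact.
\end{lemma}

\begin{proof}
For $x\in K$ we have $h_K-\ell_x\le w_K$, so $F(K)\le\|w_K\|_p$. By
coercivity, the diameter is bounded on the closed set $Q_a$.
\end{proof}

\begin{lemma}\label{lem:descent}
Suppose that no body in $\Kcal(\Omega)^G$ containing the origin solves
\eqref{eq:problem}. Then, for each $K\in Y^G$, there are an open
neighborhood $O$ of $K$ in $Y^G$, a function $g\in C(\Omega)^G$, and
$\tau>0$ such that
\[
 h_M+tg\in\Ccal\quad\text{and}\quad F(h_M+tg)<F(M)
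 \qquad(M\in O,\ 0<t\le\tau).
\]
\end{lemma}

\begin{proof}
The points of $K$ attaining the maximum in $\Phi(h_K)$ form a nonempty
compact convex $G$-invariant set. Averaging over $G$, choose such a
point $x$ fixed by $G$. It may lie on $\partial K$. Put
$h=h_{K-x}\ge0$. Since $\|h\|_p=\Phi(h_K)>0$, the integral
$\int h^p\,d\mu$ is finite, and in particular $\mu(\{h=0\})=0$.
Consider the $G$-invariant probability measures on $\Omega$ given by
\[
 dm_1=\frac{h^p\,d\mu}{\int h^p\,d\mu},
 \qquad dm_2=\frac1nh\,dS_K .
\]
If $m_1=m_2$, multiplication by $h^{-p}$ shows that $\mu$ is a positive
multiple of $S_p(K-x,\cdot)$. A dilate of $K-x$ then solves
\eqref{eq:problem}, contrary to the hypothesis.

Thus some continuous function has different integrals with respect to
$m_1$ and $m_2$. Averaging it over $G$, adding a constant, and changing
its sign if necessary, we find $\varphi\in C(\Omega)^G$ with
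\[
 \int\varphi\,dm_1<0<\int\varphi\,dm_2 .
\]
Set $g=h\varphi$. For small $\tau>0$ we have $h_K\pm\tau g\in\Ccal$ and
$h-\tau g=h(1-\tau\varphi)\ge0$. Moreover,
\[
 \frac{\|h-\tau g\|_p}{\|h\|_p}
 =\Bigl(\int(1-\tau\varphi)^p\,dm_1\Bigr)^{1/p}
 =1-\tau\int\varphi\,dm_1+O(\tau^2)>1 .
\]
Hence $\Phi(h_K-\tau g)\ge\|h-\tau g\|_p>\Phi(h_K)$. Since
$\int g\,dS_K>0$, formula \eqref{eq:variation} gives
$V([h_K+\tau g])>1$ for small $\tau>0$. Fix such a $\tau$. By
continuity, all $M$ in a neighborhood $O$ of $K$ satisfy
$h_M\pm\tau g\in\Ccal$ and
\[
 \Phi(h_M-\tau g)>\Phi(h_M),\qquad V([h_M+\tau g])>1=V([h_M]).
\]
The functions $\Phi(h_M+tg)$ and $V([h_M+tg])^{1/n}$ are concave in
$t\in[-\tau,\tau]$. For $0<t\le\tau$, the first inequality therefore
implies $\Phi(h_M+tg)<\Phi(h_M)$, and the second implies
$V([h_M+tg])>1$.
\end{proof}

\section{Deformation and the general existence theorem}
\label{sec:topology}

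All our existence results follow from the next theorem. Composing local
deformations, as we do in its proof, is a standard device in the
critical point theory of continuous functionals; see \cite{CDM}.

\begin{theorem}\label{thm:general}
Let $p<0$, let $\mu$ be coercive on $\Omega$, and let $G\subset O(n)$
be a closed subgroup preserving $\Omega$ and $\mu$. If
\textup{(T$_G$)} holds, then some $G$-invariant body
$K\in\Kcal(\Omega)$ contains the origin and satisfies
$S_p(K,\cdot)=\mu$.
\end{theorem}

\begin{proof}
Suppose that there is no such body. By Lemma~\ref{lem:homeo}, we may
identify $Y^G$ with $X^G\setminus Z^G$. This set is nonempty, since it
contains $\pi(1)$. If $Z^G\neq\varnothing$, let $\Ucal$ be an open
neighborhood of $Z^G$ in $X^G$ as in (T$_G$). Otherwise let
$\Ucal=\varnothing$. The set $X^G\setminus\Ucal$ is a compact subset of
$Y^G$. Since $F$ is positive and continuous, we can choose $a>0$ such
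that $Q=Q_a$ is nonempty and
\begin{equation}\label{eq:outside}
 X^G\setminus Q\subset\Ucal .
\end{equation}

We first deform $Y^G$ into $Y^G\setminus Q$. By
Lemma~\ref{lem:compact}, $Q$ is covered by finitely many neighborhoods
$O_1,\dots,O_m$ from Lemma~\ref{lem:descent}, with associated $g_i$ and
$\tau_i$. Choose continuous functions $\chi_i:Y^G\to[0,\tau_i]$ with
$\{\chi_i>0\}=O_i$. For $0\le t\le1$, define maps of $Y^G$ into itself
by
\[
 \eta_{i,t}(M)=\pi\bigl(h_M+t\chi_i(M)g_i\bigr),
 \qquad
 \eta_t=\eta_{m,t}\circ\dots\circ\eta_{1,t}.
\]
They are jointly continuous in $M$ and $t$. By \eqref{eq:projection}
and Lemma~\ref{lem:descent}, $\eta_0$ is the identity and none of these
maps increases $F$. Given $M\in Q$, let $i$ be the least index with
$M\in O_i$. The maps $\eta_{j,1}$ with $j<i$ fix $M$, and
$F(\eta_{i,1}(M))<F(M)$. By compactness, there is $\gamma>0$ such that
\[
 F(\eta_1(M))\le F(M)-\gamma\qquad(M\in Q).
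\]
Choose an integer $k$ with $k\gamma>\max_QF$, and let $H_t$ be the
$k$th iterate of $\eta_t$. If $H_1(M)$ belonged to $Q$, so would all
earlier iterates of $M$ under $\eta_1$, and we would have
$F(H_1(M))\le\max_QF-k\gamma<0$. Thus
\begin{equation}\label{eq:deformation}
 H_0=\mathrm{id},\qquad
 H_t(Y^G\setminus Q)\subset Y^G\setminus Q,\qquad
 H_1(Y^G)\subset Y^G\setminus Q .
\end{equation}
If $Z^G$ is empty, this contradicts \eqref{eq:outside}.

Otherwise, fix $\nu_0\in Y^G$ and put $c_s(\nu)=(1-s)\nu+s\nu_0$ for
$\nu\in Z^G$. Then $c_s(Z^G)\subset Y^G$ for $0<s\le1$. Since $Z^G$
and $Q$ are disjoint compact sets, there is $\varepsilon\in(0,1)$ with
$c_s(Z^G)\cap Q=\varnothing$ for $0\le s\le\varepsilon$. Concatenate
the three homotopies
\[
 c_s\quad(0\le s\le\varepsilon),\qquad
 H_t\circ c_\varepsilon\quad(0\le t\le1),\qquad
 H_1\circ c_s\quad(\varepsilon\le s\le1).
\]
By \eqref{eq:deformation} they avoid $Q$, so by \eqref{eq:outside}
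they take values in $\Ucal$. They join the inclusion $Z^G\to\Ucal$ to
the constant map with value $H_1(\nu_0)$. This contradicts the choice
of $\Ucal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:coercive}(i), $\mu$ is coercive on $\Omega$.
Theorem~\ref{thm:general}, with $G$ trivial, gives a solution in
$\Kcal(\Omega)$. Since $r^{p/n}r^{1-p}\to0$ as $r\to0+$, condition
\eqref{eq:growth} and Lemma~\ref{lem:boundary} show that the origin is
an interior point.
\end{proof}

\section{Discrete data}\label{sec:discrete}

The first assertion of Theorem~\ref{thm:interior} is immediate from
Theorem~\ref{thm:main} and Lemma~\ref{lem:finite}. The planar converse
is proved at the end of this section. We now use the freedom to choose
$\Omega$ larger than the support.

\begin{proof}[Proof of Theorem~\ref{thm:all-discrete}]
Let $L=\spanop U$ and $k=\dim L$. Choose a basis $e_1,\dots,e_k$ of $L$
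from $U$. If $k<n$, the hypothesis lets us require that
$-e_1\notin U$. Put $L_i=\spanop\{e_1,\dots,e_i\}$.

If $k=n$, let $\Omega_1=\{-e_1\}$. If $k<n$, let the unit vectors
$v_0,\dots,v_{n-k}$ be the vertices of a regular simplex centered at
the origin in $L^\perp$, and let
\[
 \Omega_1=\{(v_j-e_1)/\sqrt2:0\le j\le n-k\}.
\]
In both cases $\spanop\Omega_1=L_1+L^\perp$. Define
\begin{gather*}
 \Omega_i=(U\cup(-U))\cap(L_i\setminus L_{i-1})\qquad(2\le i\le k),\\
 \Omega=\{e_1\}\cup\Omega_1\cup\dots\cup\Omega_k .
\end{gather*}
This union is disjoint and contains $U$. It equals $U\cup(-U)$ if
$k=n$.

Let $\gamma_1$ be the sum of the uniform probability measure on
$\Omega_1$ and the positive multiple of $\delta_{e_1}$ for which
$\int u\,d\gamma_1=0$. For $i\ge2$, let
$\gamma_i=\frac12(\delta_{e_i}+\delta_{-e_i})$. Then
$\gamma_i(\Omega_j)=\delta_{ij}$. For $t_1,\dots,t_k\ge0$, the measure
$\sum t_i\gamma_i$ has first moment zero, and its support spans $\R^n$
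exactly when all $t_i$ are positive. In particular, $\pos\Omega=\R^n$.

We verify (T). Let $\nu\in X(\Omega)$. Projecting the equation
$\int u\,d\nu=0$ onto $L^\perp$ shows that all points of $\Omega_1$
have the same $\nu$-mass. Hence, if $\nu(\Omega_i)>0$ for every $i$,
then $\supp\nu$ contains $\Omega_1$ and a point of each
$L_i\setminus L_{i-1}$ with $i\ge2$, so it spans $\R^n$. Also, the
numbers $\nu(\Omega_i)$ do not all vanish, since
$\delta_{e_1}\notin X(\Omega)$. Consider the $(k-2)$-sphere
\[
 S=\Bigl\{t\in[0,\infty)^k:\sum_it_i=1,\ \min_it_i=0\Bigr\}.
\]
By the preceding observations, the formulas
\[
 \rho(\nu)=\frac{(\nu(\Omega_1),\dots,\nu(\Omega_k))}
 {\sum_i\nu(\Omega_i)},
 \qquad
 \iota(t)=\frac{\sum_it_i\gamma_i}{\sum_it_i\gamma_i(\Omega)}
\]
define continuous maps $\rho:Z(\Omega)\to S$ and $\iota:S\to Z(\Omega)$
with $\rho\circ\iota=\mathrm{id}$. Lemma~\ref{lem:sphere} gives (T).

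The set $\Omega_1$ lies in the open hemisphere
$\{\langle u,e_1\rangle<0\}$. Every essential subspace for $\Omega$
therefore contains a point of $\Omega\setminus\Omega_1\subset
U\cup(-U)$, and hence a point of $U$. By Lemma~\ref{lem:coercive}(ii),
$\mu$ is coercive on $\Omega$. Theorem~\ref{thm:general} now gives a
solution in $\Kcal(\Omega)$, and this solution is a polytope.
\end{proof}

\begin{remark}\label{rem:pair}
A measure with support $\{e,-e\}$ admits no solution; compare
\cite{BoroczkyTrinh} for $0<p<1$. Indeed, for a solution $K$, the
function $h_K$ would vanish on $\supp S_K\setminus\{\pm e\}$ and be
positive at $\pm e$. By \eqref{eq:own-Wulff}, $K$ would be the
intersection of a convex cone with a slab containing $e^\perp$. The
cone has interior points on both sides of $e^\perp$, so it contains a
ray in $e^\perp$, contradicting boundedness. Thus
Theorem~\ref{thm:all-discrete} characterizes the nonzero discrete $L_p$
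surface area measures in the plane. For $n\ge3$, we do not characterize
the solvable measures whose support is antipodal and does not span.
\end{remark}

\medskip
\noindent\emph{Supports that homology does not detect.}
The complexes $\Lcal(U)$ can have arbitrary topology.

\begin{proposition}\label{prop:realization}
Let $\Gamma$ be a simplicial complex on $\{1,\dots,n\}$ other than the
full simplex. There is a finite set $U\subset S^{n-1}$ with
$\pos U=\R^n$ such that $\Lcal(U)$ is the barycentric subdivision of
$\Gamma$. In particular, there are sets $U$ to which
Theorem~\ref{thm:interior} applies although
$\widetilde H_*(\Dcal_+(U);\Z_2)=0$.
\end{proposition}

\begin{proof}
For each $\omega\in\Gamma$, including the empty face, let
$L_\omega=\{x:x_i=0\text{ for }i\in\omega\}$, and choose
$\dim L_\omega+1$ vectors that positively span $L_\omega$. Positive
spanning is an open condition. We may therefore assume that the
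coordinates not forced to vanish, taken over all chosen vectors, are
algebraically independent over $\mathbb Q$. Let $U$ be the set of
directions of these vectors. Then $\pos U=\R^n$, and $L_\omega$ is
essential for $\omega\neq\varnothing$.

Conversely, let $L$ be essential, and let $v\in L$ be a vector chosen
for the face $\omega$. The chosen vectors in $L$ have a linear
dependence with all coefficients positive, so those other than $v$
still span $L$. Thus $L$ is defined by linear equations over the field
generated by their coordinates. The numbers $v_i$ with $i\notin\omega$
are linearly independent over this field. Since $v$ satisfies the
equations, so does every point of $L_\omega$. It follows that $L$ is a
sum of subspaces $L_\omega$. As
$L_\omega+L_{\omega'}=L_{\omega\cap\omega'}$, it is itself one of them.
This proves the first assertion.

For the second, let $\Gamma$ be acyclic but not simply connected, for
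example a triangulated Poincar\'e homology sphere with one open
$3$-simplex removed, and apply \eqref{eq:duality}.
\end{proof}

\medskip
\noindent\emph{A planar obstruction.}
For $n=2$, the complex $\Lcal(U)$ is a finite set with one point for
each antipodal pair in $U$. The following estimate therefore completes
the proof of Theorem~\ref{thm:interior}.

\begin{proposition}\label{prop:planar}
Let $U\subset S^1$ be finite with $\pos U=\R^2$, and suppose that
$\{\pm e\}$ is its only antipodal pair. There is $C=C(U,p)$ with the
following property. If $K$ contains the origin in its interior and
$\mu=S_p(K,\cdot)$ has support $U$, then
\[
 \min\{\mu(\{e\}),\mu(\{-e\})\}\le C\mu(U\setminus\{\pm e\}).
\]
\end{proposition}

\begin{proof}
Below, $c$ denotes positive constants depending only on $U$ and $p$.
The body $K$ is a polygon whose set of edge normals is $U$. Take
$e=(1,0)$ and write
\[
 K=\{(x,y):-b\le x\le a,\ -\psi(x)\le y\le\varphi(x)\},
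\]
with $\varphi$ and $\psi$ concave and piecewise linear. After
reflections, we may assume that $0<b\le a$ and $\varphi(0)\ge\psi(0)$.
Put $w=a+b$, $\lambda=\varphi+\psi$, and $\Lambda=\max\lambda$.

The slopes of $\lambda$ belong to a finite set determined by $U$. None
of them is zero, since no two nonvertical edges are parallel. The
nonnegative function $\lambda$ is monotone on an interval of length
$w/2$, so $\Lambda\ge cw$. Concavity gives
$2\varphi(0)\ge\lambda(0)\ge b\Lambda/w$. Each normal $u=(u_1,u_2)$ of
an upper edge therefore satisfies
$h_K(u)\ge u_2\varphi(0)\ge cb\Lambda/w$. The upper edges have total
length at least $w$. Since $p<0$,
\[
 \mu(U\setminus\{\pm e\})
 \ge c\Bigl(\frac{b\Lambda}w\Bigr)^{1-p}w
 =c\,b^{1-p}\Lambda\Bigl(\frac\Lambda w\Bigr)^{-p}
 \ge c\,b^{1-p}\Lambda .
\]
Finally, $\mu(\{-e\})=b^{1-p}\lambda(-b)\le b^{1-p}\Lambda$.
\end{proof}

\begin{remark}\label{rem:product}
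Regard this set $U$ as a subset of $\R^2\times\R^{n-2}$, and add the
last $n-2$ coordinate vectors and their negatives. A polytope with
these normals is the product of a polygon $K$ and a box, and its $L_p$
masses on $U$ are proportional to those of $K$. Hence, for all $n\ge2$
and $p<0$, some discrete measure with positively spanning support has
only solutions with the origin on the boundary. We do not claim that
noncontractibility is necessary in Theorem~\ref{thm:interior} when
$n\ge3$.
\end{remark}

\section{Non-discrete data}\label{sec:nondiscrete}

We first verify the topological condition for small antipodal sets. We
use sheaf cohomology with coefficients in $\Z_2$, which agrees with
\v Cech cohomology on metrizable spaces. The subscript $c$ denotes
compact supports. The general facts used below can be found in
\cite{Bredon}.

\begin{lemma}\label{lem:antipodal}
Let $\Omega=-\Omega$. Suppose that, for $1\le j\le n-1$, the set $T_j$
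of $j$-dimensional subspaces spanned by points of $\Omega$ is totally
disconnected in the Grassmannian $\Gr(n,j)$. Then \textup{(T$_G$)}
holds for $G=\{\mathrm{id}\}$ and for $G=\{\pm\mathrm{id}\}$.
\end{lemma}

\begin{proof}
We begin by showing that a sheaf on $\Gr(n,j)$ whose stalks vanish off
$T_j$ is soft. A section over a closed set $D$ extends to a section $s$
over a compact neighborhood $D'$. The support of $s$ is compact and
totally disconnected. It therefore has a relatively open and closed
subset $E$ with $D\cap\supp s\subset E\subset\operatorname{int}D'$.
Gluing $s$ on $\operatorname{int}D'\setminus(\supp s\setminus E)$ to
the zero section on the complement of $E$ gives a global extension of
the original section.

Choose a basis $e_1,\dots,e_n$ of $\R^n$ in $\Omega$, and put
$\Omega'=\{\pm e_1,\dots,\pm e_n\}$. Then $X(\Omega')$ is an
$(n-1)$-simplex of even measures, and its boundary is
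$A=Z(\Omega')\cong S^{n-2}$. For a subspace $L$ of dimension $k\ge1$,
consider the locally compact spaces
\begin{gather*}
 W_L=\{\nu\in X(\Omega)\setminus X(\Omega'):L(\nu)\subset L\},\\
 W_L^\circ=\{\nu\in W_L:L(\nu)=L\},\qquad
 W_L'=W_L\setminus W_L^\circ .
\end{gather*}
The set $W_L'$ is closed in $W_L$. We prove by induction on $k$ that
\begin{equation}\label{eq:vanishing}
 H_c^i(W_L')=0\quad(i\ge k-1),\qquad
 H_c^i(W_L^\circ)=0\quad(i\ge k).
\end{equation}
The space $W_L$ is the difference of two nested compact convex sets,
possibly empty, so $H_c^i(W_L)=0$ for $i\ge1$. By the exact sequence
\[
 H_c^{i-1}(W_L')\longrightarrow H_c^i(W_L^\circ)
 \longrightarrow H_c^i(W_L),
\]
the first assertion in \eqref{eq:vanishing} implies the second. For
$k=1$, the set $W_L'$ is empty.

For $k\ge2$, filter $W_L'$ by the closed sets $\{\dim L(\nu)\le j\}$.
The successive differences are $R_j=\{\nu\in W_L:\dim L(\nu)=j\}$,
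where $1\le j\le k-1$. On $R_j$ the matrix $\Sigma(\nu)$ has constant
rank, so $\nu\mapsto L(\nu)$ is a continuous map $R_j\to\Gr(n,j)$. Its
image lies in $T_j$, and its nonempty fibers are spaces $W_M^\circ$
with $\dim M=j$. The Leray spectral sequence with compact supports
reads
\[
 H^a(\Gr(n,j);\mathcal F^b)\Longrightarrow H_c^{a+b}(R_j),
\]
where the stalks of $\mathcal F^b$ are the groups $H_c^b$ of the
fibers. These sheaves are soft by the first paragraph, so only $a=0$
contributes. By induction, $\mathcal F^b=0$ for $b\ge j$. Hence
$H_c^i(R_j)=0$ for $i\ge j$, and the exact sequences of the filtration
give \eqref{eq:vanishing}.

Taking $L=\R^n$, we obtain $H_c^{n-1}(Z(\Omega)\setminus A)=0$. Thus
$H^{n-2}(Z(\Omega))\to H^{n-2}(A)$ is surjective. Every cohomology
class on $Z(\Omega)$ extends to a neighborhood, so
$H^{n-2}(\Ucal)\to H^{n-2}(A)$ is surjective for some neighborhood
$\Ucal$ of $Z(\Omega)$. The inclusion $A\to\Ucal$ is therefore not
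null-homotopic. For both groups $G$, it factors through the inclusion
$Z(\Omega)^G\to\Ucal\cap X(\Omega)^G$. This proves (T$_G$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $\Omega=\supp\mu\cup(-\supp\mu)$. This antipodal set spans $\R^n$,
so it is not contained in a closed hemisphere. Since $d<-p/n$,
Lemma~\ref{lem:coercive}(i) shows that $\mu$ is coercive on $\Omega$.

By \eqref{eq:thin}, an $r$-separated subset of $\supp\mu$ has
$O(r^{-d})$ points. Hence the product $\Omega^j$ is covered by
$O(r^{-jd})$ sets of diameter $O(r)$. For $j\le n-1$ we have $jd<1$, so
the Hausdorff measure $\Haus^1(\Omega^j)$ is zero. The span is a
locally Lipschitz function of a linearly independent $j$-tuple. Thus
$\Haus^1(T_j)=0$, and $T_j$ is totally disconnected.

Lemma~\ref{lem:antipodal} and Theorem~\ref{thm:general} give a solution
in $\Kcal(\Omega)$, which can be chosen origin-symmetric if $\mu$ is
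even. If $\supp\mu=\Omega$, then \eqref{eq:thin},
Lemma~\ref{lem:boundary}, and $d<1-p$ place the origin in its interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $\Omega=S^{n-1}$, and let $G$ be the closed group of all orthogonal
maps preserving $\mu$. By Lemma~\ref{lem:coercive}(iii), $\mu$ is
coercive on $\Omega$.

The positive semidefinite matrices of trace one that commute with $G$
form a compact convex set containing $\frac1n\mathrm{id}$. Its relative
boundary $S$ consists of its singular members and is a sphere, possibly
empty. The map $\Sigma$ sends $Z(\Omega)^G$ into $S$. For $T\in S$,
define a measure $\iota(T)$ by
\[
 \int\varphi\,d\iota(T)=\frac n{\sigma(S^{n-1})}
 \int\overline\varphi(T^{1/2}u)\,d\sigma(u),
 \qquad\varphi\in C(S^{n-1}),
\]
where $\overline\varphi$ is the positively homogeneous extension of
$\varphi$ of degree two. Then $\iota(T)$ is an even $G$-invariant
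probability measure, it depends continuously on $T$, and
$\Sigma(\iota(T))=T$. Lemma~\ref{lem:sphere} gives (T$_G$), and
Theorem~\ref{thm:general} gives a $G$-invariant solution.

Finally, \eqref{eq:Holder} with $w=1$ yields
$\mu(B_r(u))\ge cr^{-(n-1)p/n}$ for all $u$ and $0<r\le1$, with some
$c>0$. Since $-(n-1)p/n<1-p$, Lemma~\ref{lem:boundary} shows that the
origin is an interior point.
\end{proof}

\medskip
\noindent\emph{Sharpness of the exponent.}
The following example uses a Kazdan--Warner argument of the kind found
in \cite{ChouWang,DuLiuLu}. That some nonnegative densities admit no
solution for $p<-n$ is due to Du; see the discussion after
\cite[Corollary~1.2]{GuangLiWang}.

\begin{proposition}\label{prop:sharp}
Let $p<-n$, $a=-(n+p)/n$, and $f(u)=|u_n|^a$. Then
$f^{\theta n/(n+p)}$ is integrable for every $0<\theta<1$, but no
convex body containing the origin satisfies $S_p(K,\cdot)=f\sigma$.
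\end{proposition}

\begin{proof}
The first assertion holds because $f^{n/(n+p)}=|u_n|^{-1}$. Suppose
that $K$ solves \eqref{eq:problem} for $\mu=f\sigma$. We have
$\mu(B_r(u))\ge cr^{n-1+a}$ for all $u$ and $0<r\le1$, and
$n-1+a<1-p$. By Lemma~\ref{lem:boundary}, $h_K>0$.

Let $A_t=\operatorname{diag}(e^{-t},\dots,e^{-t},e^{(n-1)t})$, and put
$\Psi(t)=\int h_{A_tK}^p\,d\mu$. Since $h_{A_tK}=h_K+O(t)$ uniformly
and $h_K^{p-1}\,d\mu=dS_K$,
\[
 \Psi(t)-\Psi(0)=p\int(h_{A_tK}-h_K)\,dS_K+O(t^2).
\]
As $\det A_t=1$, the integral is nonnegative by \eqref{eq:Minkowski}.
Thus there is a constant $C$ such that
\begin{equation}\label{eq:stationary}
 \Psi(t)\le\Psi(0)+Ct^2\qquad\text{for small }|t|.
\end{equation}

Extend $f$ by $\overline f(x)=|x_n|^a|x|^{(n-1)a}$. The function
$h_K(A_tx)^p\,\overline f(x)$ is positively homogeneous of degree $-n$,
so its integral over the sphere is unchanged by the substitution
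$x\mapsto A_t^{-1}x$. This gives
\[
 \Psi(t)=\int h_K(u)^p
 \bigl(1-u_n^2+e^{-2nt}u_n^2\bigr)^{(n-1)a/2}\,d\mu(u).
\]
Hence $\Psi'(0)=-n(n-1)a\int h_K^pu_n^2\,d\mu<0$, which contradicts
\eqref{eq:stationary} for small negative $t$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:super}, with $G$ trivial, shows that
$S^{n-1}$ satisfies (T). By Proposition~\ref{prop:sharp}, condition
\eqref{eq:growth} therefore cannot simply be omitted from
Theorem~\ref{thm:main}.
\end{remark}

\end{document}
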